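\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E^+}
\newcommand{\M}{\mathcal M^+}
\newcommand{\HH}{\mathcal H_0^*}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Perfect kernels and sweeping of arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a perfect kernel satisfying the domination principle on a locally compact space with a countable base. We determine which Radon measures, with potential finite quasi-everywhere, can be swept onto every set. They are exactly those which do not charge a certain set $N$ of outer capacity zero, depending on $G$ alone. No continuity, decay or maximum principle is assumed, and the swept measures may have infinite energy. The set $N$ can be nonvoid even for a continuous kernel satisfying the maximum principle. We also remove the regularity and countability hypotheses from Fuglede's theorem on sweeping with finite energy.
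\end{abstract}

\maketitle

\section{Introduction}

Cartan \cite{Ca} proved that a measure whose Newtonian potential is not identically infinite can be swept onto any set. There are corresponding theories for the Riesz kernels of order at most $2$ \cite{L} and for balayage spaces \cite{BH}, where many continuous potentials are available. For a kernel $G$ which is merely symmetric and lower semicontinuous (l.s.c.) on a locally compact space $X$, the main tool has been the energy norm. The kernels suited to this tool are the \emph{perfect} kernels of Fuglede \cite{Fu1}.

In \cite[Theorem 4.12]{Fu}, Fuglede swept a measure $\omega$ onto a quasiclosed set $A$, for a perfect kernel satisfying the $\omega$-domination principle, under two restrictions. First, the function $1_AG\omega$ must have finite upper energy capacity $c^*$. Secondly, if $\omega$ has infinite energy, then $X$ must be countable at infinity, and $G$ must be strongly regular and infinite on the diagonal at its points of strong undulation. In the epilogue of that paper he suggested that removing the first restriction would need much stronger assumptions on $G$.

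Zorii \cite{Z1,Z2} constructed the inner balayage $\lambda^A$ of a measure $\lambda$ of finite energy on an arbitrary set. She asked which assumptions permit an extension to infinite energy \cite[Problem 7.1]{Z2}. Her results in \cite{Z3,Z4} treat bounded measures $\omega$ whose potential is bounded on $A$ and continuous on the compact subsets of $A$, for kernels which also satisfy the dilated maximum principle. In \cite{Z5} she obtained an integral representation for measures carried by $X\setminus\overline A$, assuming further that $G$ is continuous off the diagonal and vanishes at infinity, and that enough potentials have compact support. In all these results the swept measure has finite energy.

We study sweeping without such restrictions. Following Cartan, we call $\mu$ a sweeping of $\omega$ on $A$ if $\supp\mu\subset\overline A$ and
\begin{equation}\label{sym}
\int G\mu\,d\lambda=\int G\omega\,d\lambda^A\quad\text{for every measure $\lambda$ of finite energy.}
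\end{equation}
One would like Cartan's theorem to hold for every perfect kernel with the domination principle. This is false, and our main result, Theorem \ref{main}, says exactly how much is true. \emph{If $X$ has a countable base, there is a set $N$ with $c^*(N)=0$, depending only on $G$, such that for every $\omega$ with $G\omega$ finite quasi-everywhere}
\[
\omega\text{ \emph{can be swept onto every set}}\iff\omega(N)=0.
\]
If $\omega(N)>0$, sweeping already fails on some closed set.

In Section 2 the space $X$ is arbitrary. We show that domination by itself gives the quasicontinuity for which regularity was assumed in \cite{Fu}. This removes Fuglede's second restriction (Theorem \ref{finite}). It also gives a necessary and sufficient condition for a sweeping of finite energy to exist (Corollary \ref{finitecor}), which contains the existence statement of \cite[Theorem 2.5]{Z4}.

In Section 3 we embed almost all of $X$ in a compact space, in the manner of Martin \cite{Ma}, and show that sweeping fails precisely when mass can escape to the added points. We borrow from the theory of Dirichlet forms the use of nests of compact sets, of measures of full quasi-support, and of a single exceptional set for all potentials; see \cite{FOT}. No result of that theory is needed.

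Section 4 contains the main theorem. It is followed by uniqueness and the formula $\omega^A=\int\eps_x^A\,d\omega(x)$ outside a fixed set of capacity zero (Theorem \ref{unique}), again with no further hypothesis on $G$. Under the continuity principle, $N$ is given by an explicit condition at infinity (Theorem \ref{regular}). Balayage on noncompact sets and regularity at infinity have an older literature, see Ogawa \cite{Og} and Higuchi \cite{Hi}, and we claim no novelty for the idea of that condition. Corollary \ref{void} lists cases in which $N$ is void. Examples \ref{line} and \ref{newton} show that $N$ can be nonvoid under all of Fuglede's hypotheses on the kernel, and that every compact subset of $\RR^3$ of Newtonian capacity zero occurs as $N$.

\section{Sweeping with finite energy}

\subsection{Definitions and preliminaries.}
Let $X$ be a locally compact Hausdorff space and $G:X\times X\to[0,+\infty]$ a symmetric l.s.c.\ function. Let $\M$ be the cone of positive Radon measures, and $\eps_x$ the unit mass at $x$. For $\mu,\nu\in\M$ put
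\[
G\mu=\int G(\cdot,y)\,d\mu(y),\qquad\en\mu\nu=\int G\mu\,d\nu=\en\nu\mu,\qquad\|\mu\|^2=\en\mu\mu .
\]
The measures with $\|\mu\|<+\infty$ form the cone $\E$. Those with $\|\mu\|\le1$ form $\E_1$, and those in $\E$ carried by $A$ form $\E(A)$. \emph{Throughout, $G$ is perfect}: it is strictly positive definite, $\E$ is complete in the energy norm, and strong convergence in $\E$ implies vague convergence. Then $G(x,x)>0$ for all $x$, and $\E_1$ is vaguely compact.

As in \cite{Fu}, for $f:X\to[0,+\infty]$ we put
\[
c_*(f)=\sup_{\nu\in\E_1}\int_*f\,d\nu,\qquad c^*(f)=\inf\,\{c_*(g):\ g\ge f,\ g\text{ l.s.c.}\}.
\]
If the two agree, $f$ is \emph{capacitable} and we write $c(f)$. Sets are identified with their indicator functions. A set $E$ is \emph{polar} if $c^*(E)=0$. The abbreviations q.e.\ and n.e.\ allow an exceptional set $E$ with $c^*(E)=0$ and $c_*(E)=0$, respectively. A function is \emph{quasicontinuous} (\emph{quasi u.s.c.}) if there are open sets $V$ of arbitrarily small capacity such that its restriction to $X\setminus V$ is continuous in the extended sense (upper semicontinuous). A set is \emph{quasiclosed} if its indicator is quasi u.s.c., and \emph{quasiopen} if its complement is quasiclosed. Let $\HH$ be the class of quasi u.s.c.\ functions $f\ge0$ with $c^*(f)<+\infty$.

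We use the following facts from \cite[Section 2, Theorems 3.7 and 3.15, Corollary 3.13, Lemma 3.14, Remark 4.1]{Fu}.
\begin{itemize}
\item[(F1)] $c^*$ is countably subadditive and commutes with suprema of increasing sequences. Moreover $c^*(f)=\min\{\|\lambda\|:\lambda\in\E,\ G\lambda\ge f\text{ q.e.}\}$, where $\min\varnothing=+\infty$.
\item[(F2)] For $\lambda\in\E$, the potential $G\lambda$ is quasicontinuous, finite q.e., and of class $\HH$. Each $f\in\HH$ has bounded u.s.c.\ minorants $h\ge0$ of compact support with $c^*(f-h)$ arbitrarily small.
\item[(F3)] For $f\in\HH$ there is exactly one $\mu\in\E$, the \emph{capacitary measure} of $f$, with $G\mu\ge f$ q.e.\ and $G\mu=f$ $\mu$-a.e. It is carried by $\{f>0\}$, and $\int f\,d\mu=\|\mu\|^2=c(f)^2$. It is the only maximizer of $2\int f\,d\nu-\|\nu\|^2$ over $\E$, and of $\int f\,d\nu$ over all $\nu\in\E$ with $G\nu\le f$ $\nu$-a.e.
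\item[(F4)] Functions of class $\HH$ and quasiopen sets are capacitable. If $X$ has a countable base, so are all Borel sets \cite[Theorem 4.5]{Fu1}.
\end{itemize}

The kernel satisfies the \emph{$\omega$-domination principle} if, for $\mu\in\E$, the inequality $G\mu\le G\omega$ holds everywhere as soon as it holds $\mu$-a.e. It satisfies the \emph{domination principle} if this is so for every $\omega\in\E$. In that case an inequality between two potentials of finite energy which holds q.e.\ holds everywhere.

\begin{lemma}\label{qe}
Let $v\ge0$ be l.s.c.\ and $\mu\in\E$. If $\int v\,d\nu\le\en\mu\nu$ for all $\nu\in\E$, then $v\le G\mu$ q.e. The same is true with both inequalities reversed.
\end{lemma}

\begin{proof}
The set $\{v>G\mu\}$ is quasiopen. The set $\{v<G\mu\}$ is the union of the sets $\{v\le s\}\cap\{G\mu\ge t\}$, with $0\le s<t$ rational, and their indicators are of class $\HH$. By hypothesis, no compact subset of the set in question carries a nonzero measure of finite energy. Apply (F4) and countable subadditivity.
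\end{proof}

\subsection{Dominating functions.}

\begin{definition}
An l.s.c.\ function $u\ge0$ is \emph{dominating} if every $\mu\in\E$ with $G\mu\le u$ $\mu$-a.e.\ satisfies $G\mu\le u$ q.e.
\end{definition}

The minimum of two dominating functions is dominating. The $\omega$-domination principle implies that $G\omega$ is dominating.

\begin{lemma}\label{dom}
Under the domination principle, every potential $G\omega$, $\omega\in\M$, is dominating. So is the supremum of any increasing sequence of potentials.
\end{lemma}

\begin{proof}
Let $u$ be such a function, and let $G\mu\le u$ $\mu$-a.e., where $\mu\in\E$. Take $\nu\in\E$ and a compact set $K\subset\{G\mu\le u\}$. The capacitary measure $\nu^K$ of $1_KG\nu$ is carried by $K$ and satisfies $G\nu^K=G\nu$ q.e.\ on $K$ and $G\nu^K\le G\nu$ everywhere. Hence $\en\omega{\nu^K}\le\en\omega\nu$ for every $\omega\in\M$, and therefore $\int u\,d\nu^K\le\int u\,d\nu$. It follows that
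\[
\en{\mu|_K}\nu=\en{\mu|_K}{\nu^K}\le\int G\mu\,d\nu^K\le\int u\,d\nu^K\le\int u\,d\nu .
\]
The supremum over $K$ gives $\en\mu\nu\le\int u\,d\nu$, and Lemma \ref{qe} applies.
\end{proof}

\begin{lemma}\label{trunc}
Let $u$ be dominating and $\lambda\in\E$. There is $\mu\in\E$ such that
\[
\min(u,G\lambda)\le G\mu\le u\quad\text{q.e.}
\]
In particular, $\min(u,G\lambda)$ is quasicontinuous. Under the domination principle, $\mu$ can be chosen with $G\mu=\min(u,G\lambda)$ q.e.
\end{lemma}

\begin{proof}
Put $g=\min(u,G\lambda)$. Let $\varphi$ range over the upward directed family of continuous functions of compact support with $0\le\varphi\le g$, and let $\mu_\varphi$ be the capacitary measure of $\varphi$. Then $\|\mu_\varphi\|=c(\varphi)\le\|\lambda\|$. Since $u$ is dominating, $\varphi\le G\mu_\varphi\le u$ q.e. For $\varphi\le\psi$ we have $\en{\mu_\psi}{\mu_\varphi}\ge\int\varphi\,d\mu_\varphi=\|\mu_\varphi\|^2$, so that
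\[
\|\mu_\psi-\mu_\varphi\|^2\le\|\mu_\psi\|^2-\|\mu_\varphi\|^2 .
\]
The net $(\mu_\varphi)$ therefore converges strongly to some $\mu\in\E$. For $\nu\in\E$ and $\varphi\le\psi$ we have $\int\varphi\,d\nu\le\en{\mu_\psi}\nu\le\int u\,d\nu$. Hence $\int g\,d\nu\le\en\mu\nu\le\int u\,d\nu$, and Lemma \ref{qe} gives $g\le G\mu\le u$ q.e. Consequently $g=\min(G\mu,G\lambda)$ q.e., and $g$ is quasicontinuous. Under the domination principle $g$ is itself dominating, and we may replace $u$ by $g$.
\end{proof}

\subsection{Sweeping on a quasiclosed set.}

\begin{theorem}\label{finite}
Let $\omega\in\M$, and let $G$ satisfy either the $\omega$-domination principle or the domination principle. Let $A$ be quasiclosed with $c^*(1_AG\omega)<+\infty$. Then $1_AG\omega\in\HH$, and there is exactly one $\omega^A\in\E(A)$ with
\[
G\omega^A=G\omega\quad\text{q.e.\ on }A.
\]
It is the capacitary measure of $1_AG\omega$, and so has the extremal properties in {\rm(F3)}. It satisfies $G\omega^A\le G\omega$ q.e., and everywhere under the $\omega$-domination principle.
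\end{theorem}

\begin{proof}
In both cases $u=G\omega$ is dominating. By (F1) there is $\lambda\in\E$ with $G\lambda\ge f:=1_Au$ q.e. Thus $f=1_A\min(u,G\lambda)$ q.e., and $f\in\HH$ by Lemma \ref{trunc}. The capacitary measure $\omega^A$ of $f$ is carried by $A$. Its potential is at least $u$ q.e.\ on $A$ and equals $u$ $\omega^A$-a.e. Domination gives the remaining assertions about $G\omega^A$. Any $\mu\in\E(A)$ with $G\mu=u$ q.e.\ on $A$ has the two properties which characterize the capacitary measure.
\end{proof}

\subsection{Sweeping on an arbitrary set.}
\emph{From now on $G$ satisfies the domination principle.} For $\lambda\in\E$ and $A\subset X$, let $\lambda^A$ be the point nearest to $\lambda$ in the strong closure of $\E(A)$. It is supported by $\overline A$, it equals $\lambda$ if $\lambda\in\E(A)$, and it does not change when a polar set is removed from $A$. For quasiclosed $A$ it is the measure of Theorem \ref{finite}. We write $K\uparrow A$ when $K$ runs through the compact subsets of $A$. Zorii proved the following; see \cite[Theorems 4.3 and 4.8]{Z1} and \cite[Theorem 3.2]{Z2}.
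\begin{itemize}
\item[(Z1)] $G\lambda^A\le G\lambda$ everywhere, with equality n.e.\ on $A$.
\item[(Z2)] As $K\uparrow A$, $\lambda^K\to\lambda^A$ strongly and $G\lambda^K\uparrow G\lambda^A$ everywhere. In particular, $G\lambda^A$ and $\|\lambda^A\|$ increase with $A$.
\item[(Z3)] $\en{\lambda^A}\nu=\en\lambda{\nu^A}$ for all $\lambda,\nu\in\E$.
\end{itemize}
Monotone convergence holds for increasing nets of l.s.c.\ functions. So (Z2) gives $\en\omega{\lambda^K}\uparrow\en\omega{\lambda^A}$ for every $\omega\in\M$.

\begin{definition}
A \emph{sweeping} of $\omega\in\M$ on $A$ is a measure $\mu\in\M$ with $\supp\mu\subset\overline A$ which satisfies \eqref{sym}, that is, $\en\mu\lambda=\en\omega{\lambda^A}$ for all $\lambda\in\E$.
\end{definition}

\begin{lemma}\label{props}
A sweeping $\mu$ of $\omega$ on $A$ has the following properties:
\begin{itemize}
\item[\rm(a)] $G\mu=G\omega$ n.e.\ on $A$;
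\item[\rm(b)] $G\mu\le G\omega$ n.e.;
\item[\rm(c)] $G\mu\le G\nu$ n.e., for every $\nu\in\M$ with $G\nu\ge G\omega$ n.e.\ on $A$.
\end{itemize}
If $X$ has a countable base, then {\rm(b)} and {\rm(c)} hold q.e., and so does {\rm(a)} for Borel $A$.
\end{lemma}

\begin{proof}
For $\lambda\in\E$ and compact $K\subset A$, with $\nu$ as in (c), we have $\en\omega{\lambda^K}\le\en\nu{\lambda^K}\le\en\nu\lambda$. Thus $\en\mu\lambda\le\en\nu\lambda$. Applied to the restrictions of $\lambda$ to the sets $\{G\nu\le s<t\le G\mu\}$, this gives $G\mu\le G\nu$ $\lambda$-a.e.\ when $\lambda$ has compact support. This proves (c), and (b) is the case $\nu=\omega$. If the compact support of $\lambda$ lies in $A$, then $\en\mu\lambda=\en\omega\lambda$, and (a) follows in the same way. The last assertion follows from (F4).
\end{proof}

\begin{cor}\label{finitecor}
A measure $\omega\in\M$ has a sweeping of finite energy on a set $A$ if and only if $c_*(1_AG\omega)<+\infty$. This sweeping is then the strong limit of $\omega^K$ as $K\uparrow A$.
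\end{cor}

\begin{proof}
If $\mu\in\E$ is a sweeping, then $c_*(1_AG\omega)\le\|\mu\|$ by Lemma \ref{props}(a). Conversely, let $b=c_*(1_AG\omega)<+\infty$. For compact $K\subset A$ choose $\lambda\in\E$ with $G\lambda\ge1$ q.e.\ on $K$. The functions $1_K\min(G\omega,nG\lambda)$ belong to $\HH$ and increase q.e.\ to $1_KG\omega$. By (F4) and (F1), $c^*(1_KG\omega)\le b$. So $\omega^K$ exists and $\|\omega^K\|\le b$. For $K\subset K'$ we have $\en{\omega^{K'}}{\omega^K}=\|\omega^K\|^2$, whence the net $(\omega^K)$ converges strongly. Its limit is supported by $\overline A$. It satisfies \eqref{sym}, because $\en{\omega^K}\lambda=\en{\omega^K}{\lambda^K}=\en\omega{\lambda^K}$ for every $\lambda\in\E$. By strict positive definiteness, \eqref{sym} has at most one solution in $\E$.
\end{proof}

\section{The obstacles to sweeping}

\emph{From now on $X$ has a countable base.} A Borel set is then polar if and only if it is negligible for every measure in $\E$. We exclude the trivial case $\E=\{0\}$.

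\subsection{Gauges.}

\begin{definition}
A measure $\omega\in\M$ is \emph{admissible} if $G\omega<+\infty$ q.e. A \emph{gauge} is a bounded measure $m\in\E$ such that every $m$-negligible quasiopen Borel set is polar.
\end{definition}

If $m$ is a gauge, so is $gm$ for every Borel function $g$ with $0<g\le1$.

\begin{lemma}\label{gauge}
Gauges exist. For a gauge $m$ with potential $p=Gm$, the following hold.
\begin{itemize}
\item[\rm(a)] $X_0:=\supp m$ is the complement of the largest polar open set, and $p>0$ on $X_0$. A Borel measure $\mu$ carried by $X_0$ with $\int p\,d\mu<+\infty$ is a Radon measure.
\item[\rm(b)] For every dominating $u$ there are $\sigma_i\in\E$ with $G\sigma_i=\min(u,ip)$ q.e., $i\in\NN$. Hence $G\sigma_i\uparrow u$ q.e., and $u$ is quasicontinuous.
\item[\rm(c)] If $u$ and $v$ are dominating and $u\le v$ $m$-a.e., then $u\le v$ q.e.
\item[\rm(d)] If $\en\omega m<+\infty$, then $\omega$ is admissible. If $\omega$ is admissible, then $\en\omega{gm}<+\infty$ for some Borel function $g$ with $0<g\le1$.
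\end{itemize}
\end{lemma}

\begin{proof}
Take a vaguely dense sequence $(\nu_i)$ in the compact metrizable set $\E_1$. Multiply $\sum2^{-i}\nu_i\in\E$ by a Borel function with values in $]0,1]$ so as to obtain a bounded measure $m$. Let $O$ be an $m$-negligible quasiopen Borel set. Given $\eps>0$, choose an open set $V$ with $c(V)<\eps$ such that $O\cup V$ is open. Then $\nu_i(O\cup V)\le\eps$ for all $i$. By vague lower semicontinuity the same holds for all $\nu\in\E_1$, so $c(O\cup V)\le\eps$. Thus $m$ is a gauge.

(a) An open set is polar if and only if it is $m$-negligible. For $x\in X_0$, the function $G(x,\cdot)$ is positive near $x$, so $p(x)>0$. Being l.s.c., $p$ is bounded away from zero on compact subsets of $X_0$.

(b) Lemma \ref{trunc} provides $\sigma_i$. Outside an open set of small capacity, $p$ is finite, positive and continuous, and all the functions $\min(u,ip)$ are continuous. Then $u$ is continuous there too.

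(c) The Borel set $\{u>v\}$ is quasiopen by (b).

(d) Suppose that $\{G\omega=+\infty\}$ carries a nonzero $\nu\in\E$. Lemma \ref{dom} gives $nG\nu\le G\omega$ q.e.\ for all $n$. So $G\omega=+\infty$ q.e.\ on the open set $\{G\nu>0\}$. This set is not polar, because $\|\nu\|>0$. It therefore has positive $m$-measure, and $\en\omega m=+\infty$. For the second assertion take $g=1/(1+G\omega)$ where $G\omega$ is finite, and $g=1$ elsewhere.
\end{proof}

\subsection{A compactification.}
Fix a gauge $m$, and put $p=Gm$ and $D=\{x\in X_0:p(x)<+\infty\}$. The complement of $D$ is polar. Choose a sequence of Borel functions $f_n:X\to[0,1]$ which is $L^1(m)$-dense among all such functions, and which contains $1-f_n$ along with $f_n$. Define
\[
k_n=\frac{G(f_nm)}{p}\quad\text{on }D,\qquad\iota(x)=\bigl(x,(k_n(x))_n\bigr)\in(X\cup\{\infty\})\times[0,1]^\NN ,
\]
where $X\cup\{\infty\}$ is the one-point compactification. The graph $\Gamma=\iota(D)$ is a Borel set. Its closure $Z$ is compact and metrizable. We denote the coordinates on $Z$ by $\pi:Z\to X_0\cup\{\infty\}$ and $z_n:Z\to[0,1]$.

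A measure $\nu$ carried by $D$ has a \emph{lift} $\tilde\nu$, the image of $p\nu$ under $\iota$. It satisfies
\begin{equation}\label{lift}
\tilde\nu(Z)=\en\nu m,\qquad\int z_n\,d\tilde\nu=\en\nu{f_nm}.
\end{equation}
For open $W\subset Z$ and compact $C\subset Z$ define functions on $X$ by
\[
e_W=Gm^{\iota^{-1}(W)}\le p,\qquad e_C=\inf\,\{e_W:\ W\supset C,\ W\text{ open}\}.
\]
If $W_i$ is a decreasing base of open neighbourhoods of $C$, then $e_{W_i}\downarrow e_C$. In particular $e_C$ is a Borel function.

\begin{lemma}\label{nest}
For every polar set $E$ there is an increasing sequence of compact sets $H_l\subset D\setminus E$, on each of which $\iota$ is continuous, such that $\|m^{X\setminus H_l}\|\to0$. Put $\rho=\inf_lGm^{X\setminus H_l}$. The Borel set
\[
P=\{\rho>0\}\cup\Bigl(X\setminus\bigcup_lH_l\Bigr)
\]
is polar, and $e_C=0$ on $X\setminus P$ for every compact $C\subset Z\setminus\Gamma$.
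\end{lemma}

\begin{proof}
For compact $K\subset A$ we have $\|m^K\|^2=\int p\,dm^K\le c^*(1_Ap)\|m^K\|$. Hence $\|m^A\|\le c^*(1_Ap)$ for every $A$. Given $\eps>0$, use (F2) to choose $h\le p$, bounded by some $M>0$ and supported by a compact set $L$, with $c^*(p-h)<\eps$. Choose an open set $V\supset E\cup(X\setminus D)$ with $c(V)<\eps/M$, outside which $p$ and all $G(f_nm)$ are continuous. For $H=L\setminus V$ we have $1_{X\setminus H}\,p\le(p-h)+M1_V$, so $\|m^{X\setminus H}\|<2\eps$. Finite unions of such sets $H$ give the sequence $(H_l)$.

For $\nu\in\E$ we have $\int\rho\,d\nu\le\|m^{X\setminus H_l}\|\,\|\nu\|\to0$. Thus $\rho=0$ q.e. By (Z1), $\rho=p>0$ q.e.\ outside $\bigcup H_l$. So $P$ is polar. Finally, $\iota(H_l)$ is a compact subset of $\Gamma$. Its complement is an open neighbourhood of $C$, whence $e_C\le Gm^{X\setminus H_l}$ for all $l$.
\end{proof}

We fix such a set $P$. The choice of $E$ will matter only in Theorem \ref{unique}.

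\begin{definition}
An \emph{obstacle} is a compact set $C\subset Z\setminus\Gamma$ of one of two kinds.
\begin{itemize}
\item[(I)] $\pi(C)$ does not meet $D\cap P$.
\item[(II)] $\pi(C)\subset D\cap P$, and there are an index $n$ and numbers $0<s<t$ such that $z_n<s$ on $C$ and $k_n\ge t$ on $\pi(C)$.
\end{itemize}
\end{definition}

Let $z\in Z\setminus\Gamma$ and $\pi(z)\in D$. Then $z_n\ne k_n(\pi(z))$ for some $n$. Replacing $f_n$ by $1-f_n$ if necessary, we have $z_n<k_n(\pi(z))$. Taking $s,t$ rational, we see that \emph{$Z\setminus\Gamma$ is a countable union of Borel sets all of whose compact subsets are obstacles.}

\subsection{A criterion for sweeping.}
Let $\en\omega m<+\infty$. Denote by $\T(\omega)$ the set of positive measures $\tau$ on $Z$ such that
\[
\tau(W)\le\int e_W\,d\omega\quad\text{for every open }W\subset Z .
\]
Their total masses are at most $\en\omega m$, and $\tau\mapsto\tau(W)$ is l.s.c. So $\T(\omega)$ is weakly compact.

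\begin{lemma}\label{approx}
Let $\en\omega m<+\infty$ and $A\subset X$. There are measures $\nu_i\in\E$, supported by $\overline A$, such that $G\nu_i\le G\omega$ q.e., $\tilde\nu_i\in\T(\omega)$, and $G\nu_i$ increases to a dominating function $v$ with
\[
\int v\,d\lambda=\en\omega{\lambda^A}\quad\text{for all }\lambda\in\E .
\]
\end{lemma}

\begin{proof}
Take $\sigma_i$ from Lemma \ref{gauge}(b) with $u=G\omega$, and put $\nu_i=\sigma_i^A$. Then $G\nu_i\le G\sigma_i\le G\omega$ q.e. By (Z3), $\en{\nu_i}\lambda=\en{\sigma_i}{\lambda^A}\uparrow\en\omega{\lambda^A}$. By Lemma \ref{qe} the potentials $G\nu_i$ increase q.e., hence everywhere. Their limit is dominating by Lemma \ref{dom}. For open $W$ put $B=\iota^{-1}(W)$. Since $e_W=p$ q.e.\ on $B$,
\[
\tilde\nu_i(W)=\int_Bp\,d\nu_i\le\en{\nu_i}{m^B}\le\en\omega{m^B}=\int e_W\,d\omega .\qedhere
\]
\end{proof}

\begin{prop}\label{key}
If $\en\omega m<+\infty$, the following are equivalent:
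\begin{itemize}
\item[\rm(i)] $\omega$ has a sweeping on every set;
\item[\rm(ii)] $\omega$ has a sweeping on every closed set;
\item[\rm(iii)] $\int e_C\,d\omega=0$ for every obstacle $C$;
\item[\rm(iv)] every $\tau\in\T(\omega)$ is carried by $\Gamma$.
\end{itemize}
If $\omega(P)=0$, these conditions hold, and the sweepings can be chosen so as not to charge $P$. If {\rm(iii)} fails for an obstacle of the first kind, there is a closed set $F$ which carries no measure $\mu\in\M$ with
\begin{equation}\label{weak}
G\mu=G\omega\ \text{ q.e.\ on }F,\qquad G\mu\le G\omega\ \text{ q.e.}
\end{equation}
\end{prop}

\begin{proof}
Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). Suppose that $a:=\int e_C\,d\omega>0$ for an obstacle $C$. Fix $0<\eps<a$. If $C$ is of the second kind, take $\eps$ so small that $s(a+\eps)<t(a-\eps)$. Choose open sets $W_i$ with $\overline W_{i+1}\subset W_i$ and $\bigcap W_i=C$. By dominated convergence we may assume that $\int e_{W_1}\,d\omega<a+\eps$. For the second kind we may also assume that $z_n<s$ on $W_1$.

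Since $P$ is polar, (Z2) provides compact sets
\[
K_i\subset\iota^{-1}(W_i)\setminus P\quad\text{with}\quad\en\omega{m^{K_i}}>a-\eps .
\]
Put $F=(\pi(C)\cap X)\cup\bigcup_iK_i\subset X_0$. This set is closed. Indeed, if $x_l\in K_{i_l}$ with $i_l\to\infty$ and $x_l\to x\in X$, then $\iota(x_l)$ has a cluster point in $C$, and so $x\in\pi(C)$.

Suppose that $\mu$ is carried by $F$ and satisfies \eqref{weak}. Then $\int p\,d\mu\le\en\omega m<+\infty$, so $\mu$ is carried by $D$. Moreover
\[
\int e_{W_i}\,d\mu\ge\en\mu{m^{K_i}}=\en\omega{m^{K_i}}>a-\eps .
\]
By dominated convergence, $\int e_C\,d\mu\ge a-\eps$. Now $e_C\le p$, $e_C=0$ outside $P$, and $F\cap P\subset\pi(C)$. Therefore
\begin{equation}\label{mass}
\int_{\pi(C)\cap D\cap P}p\,d\mu\ge a-\eps>0 .
\end{equation}
This is impossible for an obstacle of the first kind. That proves the last assertion of the proposition, and it contradicts (ii) by Lemma \ref{props}.

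Let $C$ be of the second kind, and let $\mu$ be a sweeping of $\omega$ on $F$. By \eqref{mass},
\[
\en\mu{f_nm}=\int k_np\,d\mu\ge t(a-\eps).
\]
On the other hand, take $\nu_i$ from Lemma \ref{approx} with $A=F$. These measures do not charge the polar set $\pi(C)$, so their lifts are carried by $W_1$. By \eqref{lift},
\[
\en\mu{f_nm}=\lim_i\int z_n\,d\tilde\nu_i\le s\int e_{W_1}\,d\omega<s(a+\eps).
\]
This contradicts the choice of $\eps$.

(iii)$\Rightarrow$(iv). For $\tau\in\T(\omega)$ and compact $C$, dominated convergence gives $\tau(C)\le\int e_C\,d\omega$. So $\tau$ charges no obstacle. By inner regularity, $\tau(Z\setminus\Gamma)=0$.

(iv)$\Rightarrow$(i). Given $A$, take $\nu_i$ and $v$ from Lemma \ref{approx}. After passing to a subsequence, $\tilde\nu_i$ converges weakly to some $\tau\in\T(\omega)$. This limit is carried by $\Gamma$ and by the closed set $\pi^{-1}(\overline A\cup\{\infty\})$. Thus $\tau=\tilde\mu$ for a Borel measure $\mu$ carried by $D\cap\overline A$. Since $\int p\,d\mu=\tau(Z)<+\infty$, $\mu$ is a Radon measure. By \eqref{lift},
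\[
\int f_n\,G\mu\,dm=\int z_n\,d\tau=\lim_i\en{\nu_i}{f_nm}=\int f_n\,v\,dm\quad\text{for all }n.
\]
Both $G\mu$ and $v$ are $m$-integrable, and every Borel function with values in $[0,1]$ is an $m$-a.e.\ limit of functions $f_n$. Hence $G\mu=v$ $m$-a.e., and then q.e.\ by Lemma \ref{gauge}(c). So $\mu$ is a sweeping of $\omega$ on $A$.

Finally let $\omega(P)=0$. Then (iii) holds by Lemma \ref{nest}. By dominated convergence, $\delta_l:=\en\omega{m^{X\setminus H_l}}\to0$. For the measure $\mu$ just constructed, $\tilde\mu\in\T(\omega)$ gives $\int_{X\setminus H_l}p\,d\mu\le\delta_l$, while $G\mu\le G\omega$ q.e.\ gives $\int\rho\,d\mu\le\delta_l$. Hence $\mu(P)=0$.
\end{proof}

\section{Balayage of arbitrary measures}

\subsection{The exceptional set.}
Let $N$ be the set of all $x\in X$ such that either $\eps_x$ is not admissible, or there is a set on which $\eps_x$ has no sweeping. It depends only on $G$.

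\begin{theorem}\label{main}
Let $X$ have a countable base, and let $G$ be perfect and satisfy the domination principle. Then $N$ is polar. For every admissible $\omega\in\M$, the set $N$ is $\omega$-measurable and the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\omega$ has a sweeping on every subset of $X$;
\item[\rm(ii)] $\omega$ has a sweeping on every closed subset of $X$;
\item[\rm(iii)] $\omega(N)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take any gauge $m$. If $p(x)<+\infty$, then $\eps_x$ is admissible by Lemma \ref{gauge}(d), and Proposition \ref{key} applies to it. In particular $N\subset P$, so $N$ is polar.

Given $\omega$, choose the gauge so that $\en\omega m<+\infty$. Then (i) and (ii) are equivalent by Proposition \ref{key}. Since $p<+\infty$ $\omega$-a.e., we may replace $N$ by $N'=N\cap\{p<+\infty\}$.

Let $\mathcal B$ be a countable base of $Z$ which is stable under finite unions. Since $e_W$ increases with $W$, it is enough to test the definition of $\T(\eps_x)$ on $W\in\mathcal B$. Hence
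\[
\mathcal R=\bigl\{(x,\tau):\ p(x)<+\infty,\ \tau\in\T(\eps_x),\ \tau(Z\setminus\Gamma)>0\bigr\}
\]
is a Borel subset of the Polish space $X\times\M(Z)$. By Proposition \ref{key} its projection on $X$ is $N'$. So $N'$ is analytic, hence universally measurable. By the Jankov--von Neumann theorem, there is a universally measurable map $x\mapsto\tau_x$ on $N'$ with $(x,\tau_x)\in\mathcal R$; see \cite[Theorems 18.1 and 21.10]{Ke}.

If $\omega(N')>0$, the measure $\tau=\int_{N'}\tau_x\,d\omega(x)$ belongs to $\T(\omega)$ and charges $Z\setminus\Gamma$. Then (ii) fails by Proposition \ref{key}. If $\omega(N')=0$, let $C$ be an obstacle. By Proposition \ref{key}, $e_C$ vanishes on $\{p<+\infty\}\setminus N'$. Thus $\int e_C\,d\omega=0$, and (i) holds.
\end{proof}

\begin{remark}
The theorem also gives outer balayage. Every set $A$ has a quasiclosure $A^*$, that is, a quasiclosed set containing $A$ up to a polar set and least with this property up to polar sets \cite[Section 4.5]{Fu}. We may take $A^*$ Borel and contained in $\overline A$. A sweeping $\mu$ of $\omega$ on $A^*$ satisfies $G\mu=G\omega$ q.e.\ on $A$. If $G\nu\ge G\omega$ q.e.\ on $A$, then the same holds on $A^*$, because $\{G\nu\ge G\omega\}$ is quasiclosed by Lemma \ref{gauge}(b). Hence $G\nu\ge G\mu$ q.e.
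\end{remark}

\subsection{Uniqueness and integral representation.}

\begin{theorem}\label{unique}
Under the hypotheses of Theorem {\rm\ref{main}} there is a polar Borel set $P\supset N$ with the following properties.
\begin{itemize}
\item[\rm(a)] Two admissible measures which do not charge $P$, and whose potentials agree q.e., are equal.
\item[\rm(b)] Every admissible $\omega$ with $\omega(P)=0$ has, on every set $A$, exactly one sweeping $\omega^A$ which does not charge $P$. The map $x\mapsto\eps_x^A$ is Borel on $X\setminus P$, and
\[
\omega^A=\int\eps_x^A\,d\omega(x).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Fix a gauge $m$. Let $\mathcal U$ be a countable base of $X$ which contains $X$ and is stable under finite intersections. For $U\in\mathcal U$ write $F=X\setminus U$. We first show that, for quasi-every $x$,
\begin{equation}\label{sep}
Gm^F(x)=p(x)\iff x\in F .
\end{equation}
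By (Z1), only the implication from left to right needs proof. Let $\nu\in\E$ be carried by $U\cap\{Gm^F=p\}$. Then $\en{\nu^F}m=\en\nu{m^F}=\en\nu m$. Since $G\nu^F\le G\nu$, these two potentials agree $m$-a.e., hence q.e. Thus $\nu=\nu^F$ is carried by $F$, and so $\nu=0$.

For a Borel function $g:X\to[0,1]$, $t\in\NN$ and $U\in\mathcal U$, put
\[
\Phi_g=\min\bigl\{G(gm)+tG((gm)^F),\ tG(gm)\bigr\}.
\]
By Lemma \ref{trunc} there is $\theta_g\in\E$ with $G\theta_g=\Phi_g$ q.e. We suppress the dependence on $t$ and $U$. Let $E$ be the polar set on which \eqref{sep}, or one of the countably many identities $G\theta_{f_n}=\Phi_{f_n}$, fails. Take the corresponding set $P\supset E$ from Lemma \ref{nest}.

For $x\notin P$ let $\mu_x$ be a sweeping of $\eps_x$ on $F$. Then $G\mu_x\le G\eps_x$ q.e., and
\begin{equation}\label{dens}
G(gm)(x)=\int g\,G\eps_x\,dm,\qquad G((gm)^F)(x)=\int g\,G\mu_x\,dm .
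\end{equation}
Put $d_n=G(|g-f_n|m)$. By \eqref{dens}, $|\Phi_g-\Phi_{f_n}|\le(t+1)d_n$ outside $P$. Hence $G\theta_g\le G\theta_{f_n}+(t+1)d_n$ q.e., and therefore everywhere. The same holds with $g$ and $f_n$ interchanged. Outside $P$ all these functions are finite, and so $|G\theta_g-\Phi_g|\le2(t+1)d_n$ there. By dominated convergence $\inf_nd_n(x)=0$ for $x\notin P$. Consequently
\[
G\theta_g=\Phi_g\quad\text{on all of }X\setminus P,\text{ for every }g.
\]

Now let $g>0$ and $\lambda=gm$. By \eqref{sep} and \eqref{dens}, for $x\notin P$ we have $G\lambda^F(x)<G\lambda(x)$ if and only if $x\in U$. So on $X\setminus P$,
\[
G\theta_g-tG\lambda^F=\min\bigl\{G\lambda,\ t(G\lambda-G\lambda^F)\bigr\}\uparrow1_UG\lambda\quad\text{as }t\to\infty .
\]
If $\mu(P)=0$ and $\en\mu\lambda<+\infty$, it follows that
\begin{equation}\label{recover}
\int_UG\lambda\,d\mu=\lim_{t\to\infty}\bigl(\en\mu{\theta_g}-t\en\mu{\lambda^F}\bigr).
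\end{equation}
The right side depends only on the values of $G\mu$ outside a polar set. As $U$ runs through $\mathcal U$, the left side determines the bounded measure $(G\lambda)\mu$. It thus determines $\mu$, because $0<G\lambda<+\infty$ outside $P$. By Lemma \ref{gauge}(d), a suitable $g$ exists for every admissible $\mu$. This proves (a), and with it the uniqueness in (b).

For $x\notin P$, Proposition \ref{key} provides $\eps_x^A$. For each $\nu\in\E$ the function $x\mapsto\en{\eps_x^A}\nu=G\nu^A(x)$ is Borel. By \eqref{recover} with $g=1$, so is $x\mapsto\int_Up\,d\eps_x^A$ for $U\in\mathcal U$. By the monotone class theorem, $x\mapsto\eps_x^A(B)$ is Borel for every Borel set $B$. The Borel measure $\mu=\int\eps_x^A\,d\omega(x)$ is carried by $\overline A\setminus P$ and satisfies \eqref{sym}. Choose a gauge $m'$ with $\en\omega{m'}<+\infty$. Then $\int Gm'\,d\mu<+\infty$, so $\mu$ is a Radon measure by Lemma \ref{gauge}(a).
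\end{proof}

\begin{remark}
Suppose that an admissible measure $\omega$ charges no polar set. Restricting it to disjoint relatively compact sets on which $G\omega$ is bounded, we get $\omega=\sum\omega_i$ with $\omega_i\in\E$. Then $\omega^A=\sum\omega_i^A$, so $G\omega^A\le G\omega$ everywhere. If $A$ is quasiclosed, $\omega^A$ is carried by $A$ and $G\omega^A=G\omega$ q.e.\ on $A$. Thus for such $\omega$ these conclusions of Fuglede's theorem hold without any bound on $c^*(1_AG\omega)$. For other $\omega$ we can only ask that the sweeping be carried by $\overline A$, as is seen from $\omega=\eps_0$ and $A=\RR^3\setminus\{0\}$ in the Newtonian case.
\end{remark}

\subsection{Regular kernels.}
The kernel is \emph{regular} (satisfies the continuity principle) if the potential of a measure of compact support is finite and continuous on $X$ whenever its restriction to the support is so. It satisfies the \emph{dilated maximum principle} if there is a constant $\kappa\ge1$ such that, for $\mu$ of compact support, $G\mu\le1$ $\mu$-a.e.\ implies $G\mu\le\kappa$ everywhere. The case $\kappa=1$ is the maximum principle.

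We shall use the following observation. If $G\lambda$ is finite and continuous at a point, relative to some set, then so is $G\nu$ for $0\le\nu\le\lambda$, since $G\nu$ and $G(\lambda-\nu)$ are both l.s.c. By Lusin's theorem it follows that every gauge is a sum
\begin{equation}\label{lusin}
\sum_im_i,\quad\text{with $S_i=\supp m_i$ compact and $Gm_i|_{S_i}$ finite and continuous.}
\end{equation}
For $0<c_i\le1$, the measure $\sum c_im_i$ is again a gauge.

\begin{theorem}\label{regular}
Under the hypotheses of Theorem {\rm\ref{main}}, let $G$ be regular. There is a gauge $m$ with finite continuous potential, and for every such gauge
\[
N=\Bigl\{x\in X:\ \inf_{L\text{ compact}}Gm^{X\setminus L}(x)>0\Bigr\}.
\]
Let $\omega$ be admissible. If $\omega(N)>0$, then some closed set $F$ carries no measure satisfying \eqref{weak}. If $\omega(N)=0$ and the $\omega$-domination principle holds, then on every set $\omega$ has a sweeping $\mu$ with $G\mu\le G\omega$ everywhere.
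\end{theorem}

\begin{proof}
In \eqref{lusin} each $Gm_i$ is now finite and continuous. For small enough $c_i$ the series $\sum c_iGm_i$ converges locally uniformly, which gives the required gauge.

For any such gauge, $D=X_0$ and $\iota$ is continuous. So $Z\setminus\Gamma$ is the compact set $C=\pi^{-1}(\infty)$. It is an obstacle of the first kind and contains all the others. The sets $Z\setminus\pi^{-1}(L)$ form a base of neighbourhoods of $C$, whence $e_C=\inf_LGm^{X\setminus L}$. The formula for $N$ follows from Proposition \ref{key}.

Given $\omega$, we may replace $m$ by some $gm$ and assume that $\en\omega m<+\infty$. The potential of the gauge remains continuous. If $\omega(N)>0$, then $\int e_C\,d\omega>0$, and the last assertion of Proposition \ref{key} applies. If $\omega(N)=0$, consider the proof of (iv)$\Rightarrow$(i) in that proposition. Since $p$ is continuous and positive on $X_0$, the convergence $\tilde\nu_i\to\tilde\mu$ implies that $\nu_i\to\mu$ vaguely. The $\omega$-domination principle gives $G\nu_i\le G\omega$ everywhere, and so $G\mu\le\liminf_iG\nu_i\le G\omega$.
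\end{proof}

\begin{cor}\label{void}
Under the hypotheses of Theorem {\rm\ref{main}}, $N$ is void in each of the following cases, so that every admissible measure can be swept onto every set:
\begin{itemize}
\item[\rm(a)] $G$ is finite on the diagonal;
\item[\rm(b)] the homeomorphisms of $X$ which preserve $G$ act transitively;
\item[\rm(c)] $X$ is compact and $G$ is regular;
\item[\rm(d)] $G$ is finite and continuous off the diagonal, satisfies the dilated maximum principle, and each $G\eps_x$ is bounded outside some compact set.
\end{itemize}
\end{cor}

\begin{proof}
If $G(x,x)<+\infty$, then $\{x\}$ is not polar, so $x\notin N$. This gives (a). In case (b) the set $N$ is invariant and differs from $X$. Case (c) follows from Theorem \ref{regular}.

For (d), fix $x$ with $G(x,x)=+\infty$. The potentials $Gm_i$ in \eqref{lusin} are bounded. They are continuous at $x$ by the following classical argument. Let $m_i'$ be the restriction of $m_i$ to a neighbourhood of $x$. As this neighbourhood shrinks to $x$, the potentials $Gm_i'$ tend to $0$ uniformly on $S_i$ by Dini's theorem, since $m_i(\{x\})=0$. By the dilated maximum principle they tend to $0$ uniformly on $X$. Moreover $G(m_i-m_i')$ is continuous at $x$. Choosing the $c_i$ small, we obtain a gauge $m$ whose potential is bounded and continuous at $x$.

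For this gauge, $Z\setminus\Gamma$ has no point over $x$. Given an obstacle $C$, choose an open neighbourhood $V$ of $x$ whose closure is compact and misses $\pi(C)$. Outside $V$ the function $G\eps_x$ is bounded by a constant $M$. For compact $K\subset X\setminus V$, let $\gamma$ be the capacitary measure of $1_K$, and let $\eps_x^K$ be as in Theorem \ref{finite}. Then
\[
c(1_KG\eps_x)^2=\int G\eps_x\,d\eps_x^K\le M\en\gamma{\eps_x^K}\le M\,G\gamma(x)\le M\kappa .
\]
Hence $Gm^K(x)\le\sqrt{M\kappa}\,\|m^K\|$. Apply this and (Z2) to the neighbourhood $Z\setminus(\iota(H_l)\cup\pi^{-1}(\overline V))$ of $C$. We get $e_C(x)\le\sqrt{M\kappa}\,\|m^{X\setminus H_l}\|\to0$. So $x\notin N$ by Proposition \ref{key}.
\end{proof}

Case (d) includes the kernels considered in \cite{Z5}. Case (b) applies to convolution kernels on any locally compact group with a countable base, with no assumption of continuity or decay. For abelian groups it should be compared with the classical theory of Hunt convolution kernels \cite{BF}. Case (c) is classical in substance.

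\subsection{Examples.}

\begin{example}\label{line}
Let $X=\{1,2,\dots\}\cup\{q\}$, where $q$ is given the value $+\infty$. Let all the integers be isolated, let the odd integers converge to $q$, and let the even integers form a closed set $F$. Put
\[
G(x,y)=\min(x,y).
\]
This kernel is continuous in the extended sense and finite off the diagonal. With $T_k(\mu)=\mu(\{x\ge k\})$ for $k=1,2,\dots$, we have
\[
G\mu(x)=\sum_{k\le x}T_k(\mu),\qquad\en\mu\nu=\sum_kT_k(\mu)T_k(\nu).
\]
Thus $\mu\mapsto(T_k(\mu))$ identifies $\E$ isometrically with the closed cone of nonincreasing sequences in $\ell^2$. Strong convergence implies convergence of each point mass and of the total mass, hence convergence in variation. So $G$ is perfect, and $\{q\}$ is the only nonvoid polar set.

Extend potentials by the value $0$ at $0$. A potential is either infinite on all of $X$, or finite, nondecreasing and concave on the integers with its value at $q$ as limit. For $\mu\in\E$, the potential $G\mu$ is affine between consecutive points of the set consisting of $0$ and the atoms of $\mu$. It is constant beyond the last atom, if there is one. By concavity, $G$ satisfies the $\omega$-domination principle for every $\omega$, and also the maximum principle. If $G\mu$ is finite on the compact support of $\mu$, then $\sum T_k(\mu)<+\infty$, so $G$ is regular. All the hypotheses on $X$ and $G$ in \cite[Theorem 4.12]{Fu} are therefore satisfied.

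The measure $\eps_q$ is admissible, with $G\eps_q(x)=x$. A measure $\mu$ carried by $F$ has either $G\mu\equiv+\infty$, or $T_k(\mu)\to0$ and hence $G\mu(x)=o(x)$. So no such measure has $G\mu=G\eps_q$ on $F$, and $N=\{q\}$.
\end{example}

\begin{remark}
Four variants of this example show that other hypotheses above cannot be omitted.

(1) Replace $G$ by $h(x)h(y)G(x,y)$, where $h(x)=x^{-2}$ on $F$ and $h=1$ elsewhere. Since $h$ is positive and continuous, perfectness, regularity, domination and $N$ are unchanged. The new kernel vanishes at infinity. So in Corollary \ref{void}(d), neither the boundedness nor the dilated maximum principle can be dropped.

(2) Change the topology so that $q$ is isolated and the integers converge to $1$. Then $X$ is compact. The kernel is still l.s.c., because $G\ge1=G(1,\cdot)$, and it is still perfect with the same domination properties. Now $\eps_q$ cannot be swept onto the compact set $X\setminus\{q\}$. So regularity is needed in Corollary \ref{void}(c).

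(3) Add a second point $q'$ of value $+\infty$ as the limit of the even integers. Then $N$ is void by Corollary \ref{void}(c), but $G\eps_q=G\eps_{q'}$. So $P$ cannot be replaced by $N$ in Theorem \ref{unique}.

(4) Take the disjoint union of uncountably many copies of the example, with $G=0$ between different copies. Every open set containing all the points $q$ has infinite capacity. So without a countability hypothesis $N$ need not be polar.
\end{remark}

\begin{example}\label{newton}
Let $X=\RR^3$ and $G_0(x,y)=|x-y|^{-1}$, and let $E$ be any compact set of Newtonian capacity zero. Put $G=G_0$ on $(X\setminus E)^2$, and
\[
G=\tfrac12G_0+\tfrac12\min(G_0,1)\quad\text{elsewhere.}
\]
Then $G$ is l.s.c.\ and $\frac12G_0\le G\le G_0$. The two kernels have the same measures of finite energy, with the same energies, so $G$ is perfect. Let $s_x$ be the uniform probability measure on the unit sphere about $x$. For $\lambda\in\E$ we have $G\lambda=G_0\lambda$ outside $E$, and $G\lambda(x)=\frac12G_0\lambda(x)+\frac12\int G_0\lambda\,ds_x$ for $x\in E$. Hence $G$ satisfies the domination principle. For any $\mu\in\M$ we have $G\mu=G_0\mu^\flat$ outside $E$, where
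\[
\mu^\flat=\mu|_{X\setminus E}+\tfrac12\int_E(\eps_y+s_y)\,d\mu(y).
\]

If $x\notin E$, the Newtonian inner balayages of $\eps_x$ have potentials bounded near $E$. They do not charge $E$, so they are also sweepings for $G$. If $x\in E$, let $B$ be the closed ball of radius $\frac12$ about $x$. By the uniqueness theorem for Newtonian potentials, a sweeping $\mu$ of $\eps_x$ on $B$ must satisfy $\mu^\flat=\frac12\eps_x+\frac12s_x^B$. Restricting to $E$ gives $\mu|_E=\eps_x$. Then $\mu^\flat\ge\frac12s_x$, although $\mu^\flat$ is supported by $B$. This is impossible, and so $N=E$.
\end{example}

\subsection{Epilogue.}
For the Riesz kernels of order at most $2$ and the classical Green kernels, the existence of balayage was known. What Theorem \ref{main} adds is that perfectness and domination alone give Cartan's existence theorem outside one polar set, and that this set accounts for every failure. The theorem concerns sweeping onto all sets at once. When $\omega(N)>0$, it does not say on which individual sets a sweeping of infinite energy exists. We have also not treated kernels without domination, for which one has only pseudobalayage; see \cite{Fu,Z6}.

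\begin{thebibliography}{FOT}

\bibitem[BF]{BF} C. Berg and G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.

\bibitem[BH]{BH} J. Bliedtner and W. Hansen, \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage}, Springer, 1986.

\bibitem[Ca]{Ca} H. Cartan, Th\'eorie g\'en\'erale du balayage en potentiel newtonien, \emph{Ann. Univ. Grenoble} 22 (1946), 221--280.

\bibitem[Fu1]{Fu1} B. Fuglede, On the theory of potentials in locally compact spaces, \emph{Acta Math.} 103 (1960), 139--215.

\bibitem[Fu2]{Fu} B. Fuglede, Symmetric function kernels and sweeping of measures, \emph{Anal. Math.} 42 (2016), 225--259; arXiv:1605.08660.

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem[Hi]{Hi} I. Higuchi, Regularity of function-kernels and the vanishing property of potentials in the neighborhood of the point at infinity, \emph{RIMS K\^oky\^uroku} 1293.

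\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[La]{L} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem[Ma]{Ma} R. S. Martin, Minimal positive harmonic functions, \emph{Trans. Amer. Math. Soc.} 49 (1941), 137--172.

\bibitem[Og]{Og} S. Ogawa, Sur le balayage pour des ensembles quelconques et la balayabilit\'e, \emph{Osaka J. Math.} 2 (1965), 217--246.

\bibitem[Zo1]{Z1} N. Zorii, Balayage of measures on a locally compact space, \emph{Anal. Math.} 48 (2022), 249--277; arXiv:2010.07199.

\bibitem[Zo2]{Z2} N. Zorii, On the theory of balayage on locally compact spaces, \emph{Potential Anal.} 59 (2023), 1727--1744; arXiv:2108.13224.

\bibitem[Zo3]{Z3} N. Zorii, General theory of balayage on locally compact spaces. Applications to weighted minimum energy problems, arXiv:2401.11043.

\bibitem[Zo4]{Z4} N. Zorii, Balayage of Radon measures of infinite energy on locally compact spaces, arXiv:2406.18161.

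\bibitem[Zo5]{Z5} N. Zorii, Integral representation of balayage on locally compact spaces and its application, arXiv:2407.13440.

\bibitem[Zo6]{Z6} N. Zorii, On Fuglede's problem on pseudo-balayage for signed Radon measures of infinite energy, arXiv:2406.11874.

\end{thebibliography}

\end{document}
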